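\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\begin{document}
\title{The Optimal Sparsity of Oblivious Subspace Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{oblivious subspace embedding (OSE)} is a random $m\times n$ matrix that, with probability $1-\delta$, preserves all lengths in any fixed $d$-dimensional subspace up to a factor $1\pm\eps$. We prove matching lower and upper bounds on the number $s$ of non-zero entries per column that an OSE with $m$ rows needs, for $\delta\ge d^{-O(1)}$ and $\eps\ge\exp(-d^{1/3})$. For $m=Bd/\eps^2$, with $B$ between a large constant and about $d/(\delta\log(1/\eps))$, and $n\ge Cm$, the optimal sparsity is
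$$\Theta\left(\frac1\eps\sqrt{\frac{\log d}{\log B}}+\frac1\eps\cdot\frac{\log d}{\log(B/\eps)}\right).$$
For $s\le 1/(100\eps)$ the optimal number of rows is $\Theta(\min\{n,d^2/(\eps^2\delta\log 2s)\})$. The lower bounds hold for all $\eps,\delta\in(0,1/3)$ and strengthen those of Nelson and Nguyen. The upper bounds go below the recently proved Nelson--Nguyen conjecture when $\eps\to0$, and they refute two conjectures of Li and Liu.
\end{abstract}

\section{Introduction}
Let $\eps,\delta\in(0,1/3)$. We call a distribution over matrices $\Pi\in\R^{m\times n}$ an \emph{oblivious subspace embedding (OSE)} if each $d$-dimensional subspace $W\subseteq\R^n$ satisfies
$$\Pr_\Pi\big(\,\big|\|\Pi x\|-\|x\|\big|\le\eps\|x\|\text{ for all }x\in W\big)\ge1-\delta .$$
It has \emph{sparsity} $s$ if $\Pi$ always has at most $s$ non-zero entries in every column.

Sarl\'os \cite{Sarlos06} brought OSEs into numerical linear algebra. A least squares problem with data $(A,b)$, for instance, can be replaced by the one with data $(\Pi A,\Pi b)$. The size of the new problem is governed by $m$, and forming it costs $s$ operations per non-zero entry of the input. One therefore wants to know which pairs $(m,s)$ are possible.

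Nelson and Nguyen \cite{NN14} settled the question for $m$ alone: every OSE has
\begin{equation}\label{eq:nn}
m=\Omega\big(\min\{n,(d+\log(1/\delta))/\eps^2\}\big),
\end{equation}
and Gaussian matrices attain this. With $s=1$, the CountSketch matrix needs only $O(d^2/(\eps^2\delta))$ rows \cite{CW13,MM13,NN13}, which is optimal \cite{LL22}. Cohen \cite{Cohen16} obtained $m=O(Bd\log(d/\delta)/\eps^2)$ with $s=O(\log_B(d/\delta)/\eps)$. It was conjectured in \cite{NN13} that $s=O(\log(d/\delta)/\eps)$ suffices with the optimal number of rows. After progress in \cite{CDDR24,CDD25,CDD26}, Heidary \cite{Heidary26} proved this conjecture.

The known lower bounds on sparsity do not match these constructions. For $n\ge100d^2$ and small constant $\delta$, the paper \cite{NN14} shows that $m<d^{1+\gamma}$ forces $s=\Omega(1/(\eps\gamma))$, in a range of parameters that requires $\gamma\gtrsim\log\log d/\log d$. At constant $\eps$ and $m=O(d)$ this gives $s=\Omega(\log d/\log\log d)$. The strongest tradeoffs are due to Li and Liu \cite{LL26}. For $n\gtrsim d^2/(\eps^2\delta)$ and $d\ge\mathrm{poly}(1/\eps)$ they prove
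$$m=\Omega\left(\frac{d^2}{\eps^2s^{1+O(\delta)}}\right)\ \text{ if }s\le\frac1{2.001\eps},\qquad
m=\Omega\left(\frac{(d/\eps)^{1+1/(4.001\eps s)}}{s^{O(\delta)}}\right)\ \text{ if }s\gtrsim\frac{\log(1/\eps)}\eps .$$
They conjecture the lower bounds $\Omega(d^2/\eps^2)$ for $s\le\alpha/\eps$ and $\Omega(d^{1+1/\Theta(\eps s)}/\eps^2)$ for $s\ge\alpha/\eps$, where $\alpha$ is a constant. (For the weaker requirement of a one-sided bound, see \cite{BBGMSW26}.)

\paragraph{Contribution I: lower bounds.} We extend \eqref{eq:nn} to a bound that depends on $s$. It holds as soon as $m$ is a small enough fraction of $n$. Some such condition is needed, since the identity matrix is an OSE.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that every OSE with sparsity $s$ and $m\le cn$ satisfies the following.
\begin{enumerate}
\item[(a)] With $k=\lceil\eps s\rceil$,
$$m\gtrsim\frac{d+\log(1/\delta)}{\eps^2}\left[1+\Big(\frac d{\delta\log^2(1/\eps)}\Big)^{c/k^2}+\eps\Big(\frac d\delta\Big)^{c/k}\right].$$
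\item[(b)] If $s\le1/(100\eps)$, then $m\gtrsim d^2/(\eps^2\delta\log2s)$.
\end{enumerate}
\end{theorem}

For fixed $\eps$ and $m=O(d+\log(1/\delta))$, part (a) gives $s=\Omega(\log(d/\delta))$. This removes the $\log\log d$ loss and matches \cite{Heidary26} for every $\delta$. Part (b) reduces the loss $s^{1+O(\delta)}$ of \cite{LL26} to $\log 2s$.

\paragraph{Contribution II: upper bounds.} We show that all of the terms above, including the $\log 2s$, are of the right form.

\begin{theorem}\label{thm:upper}
\begin{enumerate}
\item[(a)] For every $A\ge1$ there is $C_A$ such that, if $d\ge2$ and $B=\eps^2m/d\ge C_A$, there is an OSE with $m$ rows, failure probability $d^{-A}$ and sparsity
$$s\le\frac{C_A}\eps\left(1+\sqrt{\frac{\log d}{\log B}}+\frac{\log d}{\log(B/\eps)}\right).$$
\item[(b)] For all $\eps,\delta\in(0,1/3)$ and every integer $J\ge1$ with $J^2\le d/\delta$ and $2^J\le\eps^{-2}$, there is an OSE with sparsity $2^J-1$ and $m=O(d^2/(\eps^2\delta J))$.
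\end{enumerate}
\end{theorem}

If $\eps=d^{-\Omega(1)}$, part (a) gives $m=O(d/\eps^2)$ with $s=O(\sqrt{\log d}/\eps)$, in place of the $O(\log d/\eps)$ of \cite{Heidary26}. This contradicts the second conjecture of Li and Liu, which would require $\exp(\Omega(\sqrt{\log d}))\,d/\eps^2$ rows. Part (b) contradicts their first conjecture. Together the two theorems give the tradeoff.

\begin{corollary}\label{cor:tight}
Fix $A\ge1$. Let $d^{-A}\le\delta<1/3$, $\exp(-d^{1/3})\le\eps<1/3$ and $C_Ad/\eps^2\le m\le cn$. Put $B=\eps^2m/d$ and $x=d/(\delta B)$, and let $s^*$ be the least sparsity of an OSE with $m$ rows. For an absolute constant $C$,
\begin{align*}
s^*&=\Theta_A\left(\frac1\eps\sqrt{\frac{\log d}{\log B}}+\frac1\eps\cdot\frac{\log d}{\log(B/\eps)}\right)&&\text{if }x\ge C\log(1/\eps),\\
\log(2s^*)&=\Theta_A(1+x)&&\text{otherwise.}
\end{align*}
\end{corollary}

We do not determine the whole tradeoff when $\delta$ is smaller than every power of $1/d$, or when $\eps<\exp(-d^{1/3})$. We also make no attempt to match the explicit constants $2.001$ and $4.001$ of \cite{LL26}.

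\bigskip

The exponents $1/k^2$ and $1/k$ come from two obstructions. A column may be correlated with about $k^2$ others, as a vertex of high degree is in a sparse random graph \cite{KS03}. Or about $k$ columns may meet in one row, which is the obstruction used in \cite{NN14}. Our hard subspace combines the random coordinates of \cite{NN14} with the flat signed vectors of \cite{LL22,LL26}. To find correlated columns in an arbitrary sparse matrix we prove a truncated form of the Welch bound \cite{Welch74}. For Theorem~\ref{thm:upper}(a) we compare trace moments with those of a matrix with independent entries, using a graph-sum estimate in the style of Mingo and Speicher \cite{MS12}. Theorem~\ref{thm:upper}(b) uses columns whose entries have $J$ different magnitudes.

\subsection{Notation}
Norms are Euclidean for vectors and operator norms for matrices, and $\|X\|_{L^q}=(\E\|X\|^q)^{1/q}$. Logarithms are natural, $[n]=\{1,\dots,n\}$ and $z_+=\max\{z,0\}$. We write $f\lesssim g$ if $f\le Cg$ for an absolute constant $C$; a subscript lists parameters on which $C$ may depend. Inside proofs, $c$ and $C$ are positive constants that may change from line to line. Throughout,
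$$B=\eps^2m/d,\qquad R=B/\eps .$$

\section{Lower bounds}
Put $\eta=5\eps/2<5/6$. Say that $\Pi$ \emph{preserves} $W$ if $|\|\Pi x\|^2-\|x\|^2|\le\eta\|x\|^2$ on $W$. In that case $|\ip{\Pi x,\Pi y}|\le\eta\|x\|\|y\|$ for all orthogonal $x,y\in W$. Let $C_0$ be a sufficiently large integer. Until Section~\ref{sec:combine} we assume that
\begin{equation}\label{eq:standing}
d\ge C_0,\qquad B\ge C_0,\qquad n\ge C_0m,\qquad\delta<1/3,
\end{equation}
and that some random matrix of sparsity $s$ preserves each fixed subspace of dimension at most $d$ with probability at least $1-\delta$.

The hard subspace $W$ is defined as follows. Let $\theta=d/(20n)$ and $\gamma=1/(24s)$. Let $\mathcal L$ be the set of powers of two $L\ge1$ with $\gamma^2/(2\eta^2)\le L\le4/\eta^2$. Its size $J$ satisfies
$$1\le J\lesssim\log(2\min\{s,1/\eps\}).$$
Put each $i\in[n]$ into a set $T$ independently with probability $\theta$. If $|T|>d/2$, which has probability at most $e^{-d/2}$, let $W=\{0\}$. Otherwise $W$ is spanned by $\{e_i:i\in T\}$ and $\lfloor d/2\rfloor$ further vectors, independent given $T$. Each of them is drawn by choosing $L\in\mathcal L$ uniformly and placing independent random signs on a uniform $L$-subset of $[n]\setminus T$.

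By averaging, we may fix one matrix $\Pi$ of sparsity $s$ that fails to preserve $W$ with probability at most $\delta$. Let $v_1,\dots,v_n$ be its columns, and let $\Pi_T$ be the submatrix with columns in $T$. Call $i$ \emph{regular} if $1/6\le\|v_i\|^2\le2$. At least $n/2$ indices are regular. Otherwise $T$ would contain an irregular index with probability at least $1-e^{-d/40}$, and $\Pi$ would fail with probability greater than $1/3$.

We will use the following estimate, valid for integers $1\le t\le N$:
\begin{equation}\label{eq:bin}
\Pr(\Bin(N,\theta)\ge t)\ge\big(\tfrac14\min\{1,N\theta/t\}\big)^t .
\end{equation}
To see it, form $t$ disjoint groups of at least $N/(2t)$ trials. Each has a success with probability at least $1-e^{-N\theta/(2t)}$, and $1-e^{-z}\ge\frac12\min\{1,z\}$.

\subsection{Lower bound from correlated columns}
The Welch bound says that the mean squared inner product of unit vectors in $\R^m$ is at least $1/m$. For sparse vectors, inner products of size $\Omega(1/s)$ already contribute $\Omega(1/m)$.

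\begin{lemma}\label{lem:welch}
Let $u,v\in\R^m$ be i.i.d.\ bounded random vectors with at most $s$ non-zero entries and $\|u\|^2\ge1/6$. Then $\E\big[\ip{u,v}^2\one\{|\ip{u,v}|>\gamma\}\big]\ge1/(576m)$.
\end{lemma}
\begin{proof}
Let $a_r=\E u_r^2$, $p_r=\Pr(u_r\ne0)$ and $\Gamma=\{r:a_r\ge p_r/(12s)\}$. Since $\sum_rp_r\le s$ and $\sum_ra_r\ge1/6$, we have $\sum_{r\in\Gamma}a_r\ge1/12$. Put $X=\ip{u,v}$ and $X'=\sum_{r\in\Gamma}u_rv_r$. Then
$$\Phi:=\E XX'=\sum_{r\in\Gamma}\sum_{r'\in[m]}(\E u_ru_{r'})^2\ \ge\ \E X'^2\ \ge\ \sum_{r\in\Gamma}a_r^2\ \ge\ \frac1{144m}.$$
Also $\E|X'|\le\sum_{r\in\Gamma}(\E|u_r|)^2\le\sum_{r\in\Gamma}p_ra_r\le12s\Phi$. The event $|X|\le\gamma$ therefore contributes at most $\Phi/2$ to $\E XX'$. By Cauchy--Schwarz, $\Phi/2\le(\E[X^2\one\{|X|>\gamma\}])^{1/2}\Phi^{1/2}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:graph}
Let $\Delta=n/(5000m)$. There is a simple graph on the regular indices, with edge weights $w_{ij}=\ip{v_i,v_j}^2>\gamma^2$, in which every weighted degree is at most $2\Delta$ and at least $n/4$ weighted degrees are at least $\Delta$.
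\end{lemma}
\begin{proof}
Take a maximal graph whose weights exceed $\gamma^2$ and whose degrees are at most $2\Delta$. Let $I$ be the set of vertices of degree less than $\Delta$. All weights are at most $4\le\Delta$, so by maximality any distinct $i,j\in I$ with $|\ip{v_i,v_j}|>\gamma$ are adjacent. Suppose $|I|\ge n/4$. Apply Lemma~\ref{lem:welch} to a uniformly random column from $I$ and discard the pairs $i=j$. This shows that the average degree in $I$ is at least $|I|/(576m)-4\ge\Delta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
Let $t=\lfloor2\eta^2/\gamma^2\rfloor+1=\lfloor7200\eps^2s^2\rfloor+1$. If $t=1$, then $B\gtrsim d/(\delta J)$. For any $t$, if $\log(1/\delta)\le10d$, then $t\log B\gtrsim\log(d/(\delta J))$.
\end{lemma}
\begin{proof}
Use the graph of Lemma~\ref{lem:graph}, with $w_{ij}=0$ for non-edges, and define
$$F_j=\sum_{i\in T}w_{ij}\le\|\Pi_T^Tv_j\|^2,\qquad G=\sum_{j\notin T}(F_j-\eta^2)_+,\qquad\rho=B^{-2(t-1)} .$$

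\emph{The mean of $G$.} Let $j$ have degree at least $\Delta$. Round each $w_{ij}$ down to a multiple $n_i\gamma^2$ of $\gamma^2$. Then $\sum_in_i\ge N:=\lceil\Delta/(2\gamma^2)\rceil$. Replacing $n_i\one\{i\in T\}$ by a sum of $n_i$ independent copies of $\one\{i\in T\}$ can only decrease the expectation of a convex function. Since $2\eta^2<t\gamma^2\le2$, we have $t\le N$ and
$$\E(F_j-\eta^2)_+\ge\E\big(\gamma^2\Bin(N,\theta)-\eta^2\big)_+\ge\frac{t\gamma^2}2\,\Pr(\Bin(N,\theta)\ge t).$$
Let $\mu=\theta\Delta=\eps^2/(10^5B)$. Then $N\theta/t\ge\mu/(2t\gamma^2)$, and the latter number is at most $1$. So \eqref{eq:bin} gives
$$\E(F_j-\eta^2)_+\ge\frac\mu{16}\Big(\frac\mu{8t\gamma^2}\Big)^{t-1}\ge\frac{\mu\rho}{16}.$$
In the last step we used that $t\gamma^2\le4\eta^2$ when $t\ge2$, and that $B\ge C_0$. As $F_j$ is independent of the event $j\in T$, it follows that $\E G\gtrsim n\mu\rho\gtrsim d\Delta\rho$.

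\emph{The variance of $G$.} Adding an index $i$ to $T$ removes the term of $i$, which is at most $2\Delta$. It increases the other terms by at most $2\Delta$ in total. The Efron--Stein inequality gives $\Var G\le n\theta(2\Delta)^2\le d\Delta^2$. By Cantelli's inequality,
$$\Pr(G\ge\E G/2)\ge\frac{cd\rho^2}{1+cd\rho^2}.$$

\emph{Large $G$ causes failure.} Fix $T$ with $|T|\le d/2$ and $G\ge\E G/2$. We may suppose that $\Pi$ preserves the span of $\{e_i:i\in T\}$, since otherwise it has already failed. Then every $F_j$ is at most $4$. A non-zero $F_j$ is at least $\gamma^2$. Hence each $F_j>\eta^2$ lies in $(\eta^2L,2\eta^2L]$ for some $L\in\mathcal L$. Let $n_L$ count the $j\notin T$ with $F_j$ in this interval, so that $G\le2\eta^2\sum_LLn_L$.

Consider one of the random signed vectors $y$, and condition on its support size $L$. With probability at least $\frac12\min\{1,Ln_L/n\}$, its support contains some $j$ with $F_j>\eta^2L$. Whatever the other signs are, at least one of the two signs of $y_j$ then makes
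$$\|\Pi_T^T\Pi y\|^2\ge\|\Pi_T^Tv_j\|^2>\eta^2\|y\|^2 .$$
Since $y$ is orthogonal to all $e_i$ with $i\in T$, this means that $W$ is not preserved. Each $y$ thus causes failure with probability at least
$$\frac1{4J}\sum_{L\in\mathcal L}\min\Big\{1,\frac{Ln_L}n\Big\}\ge\frac1{4J}\min\Big\{1,\frac G{2\eta^2n}\Big\}\gtrsim\frac\rho{BJ}.$$
There are $\lfloor d/2\rfloor$ independent vectors $y$, so
\begin{equation}\label{eq:star}
\delta\ge\Big(\frac{cd\rho^2}{1+cd\rho^2}-e^{-d/2}\Big)\Big(1-\exp\Big(-\frac{cd\rho}{BJ}\Big)\Big).
\end{equation}

\emph{Conclusion.} If $cd\rho^2\ge2$, the first factor in \eqref{eq:star} is at least $1/2$. As $\delta<1/3$, we get $d/(\delta J)\lesssim B/\rho$. This covers the case $t=1$, in which $\rho=1$. If $cd\rho^2<2$ and $\rho^2\ge e^{-d/2}$, the first factor is at least $\rho^2$ and the second is at least $\rho/(2BJ)$. Then $d/(\delta J)\lesssim dB/\rho^3\lesssim B/\rho^5$. Finally, if $\rho^2<e^{-d/2}$, then $\log(1/\rho)\ge d/4\gtrsim\log(d/\delta)$. In each case the claim follows from $\rho=B^{-2(t-1)}$.
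\end{proof}

\subsection{Lower bound from heavy rows}
The argument of \cite{NN14} assigns each column to the row of its largest entry. We avoid its $\log\log d$ loss by choosing the rows first and giving each of them about $sn/m$ columns.

\begin{lemma}\label{lem:row}
If $\log(1/\delta)\le10d$, then $k=\lceil\eps s\rceil$ satisfies $k\log R\gtrsim\log(d/\delta)$.
\end{lemma}
\begin{proof}
Only the set $T$ is used here, and its law does not depend on $s$. We may therefore increase $s$ so that $s\ge1/\eps$, which at most doubles $k$. If $s>m/2$, then $k\ge d/2$ and we are done. So let $s\le m/2$, and put
$$V=\frac n{48m}\ge4,\qquad N=\lceil12sV\rceil\le24sV,\qquad M=\Big\lfloor\frac m{2s}\Big\rfloor\ge\frac m{4s}.$$

We first find $M$ disjoint sets $K$ of $N$ regular indices, each with a row of $\Pi$ whose restriction $a$ to $K$ has $\|a\|^2\ge V$. Choose them one at a time. Since $MN\le n/4$, at least $n/4$ regular columns are unused at every step. In each such column, the entries with square at least $1/(12s)$ have squares summing to at least $1/12$. In some row, therefore, the squares of these entries sum to at least $V$. Let $K$ consist of the $N$ unused regular columns where that row is largest in absolute value.

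Fix one such $K$, and let $H$ be the Gram matrix of $(v_i)_{i\in K}$ with its diagonal set to zero. Then
$$a^THa=\Big\|\sum_{i\in K}a_iv_i\Big\|^2-\sum_{i\in K}a_i^2\|v_i\|^2\ge\|a\|^4-2\|a\|^2\ge\|a\|^4/2 .$$
Let $t=361k$, which is at most $N$ by \eqref{eq:standing}. For a uniform $t$-subset $S$ of $K$, let $x$ agree with $a$ on $S$ and vanish elsewhere. Put $Z=x^THx-2\eta\|x\|^2$. If $\Pi$ preserves the span of $\{e_i:i\in S\}$, then $\|\Pi x\|^2\le(1+\eta)\|x\|^2$ and $\|v_i\|^2\ge1-\eta$ for $i\in S$, so $Z\le0$. On the other hand, $\|a\|^2/N\ge1/(24s)$ gives
$$\E Z\ge\frac{t\|a\|^2}N\Big(\frac{(t-1)\|a\|^2}{2N}-2\eta\Big)\ge\frac{t\eta}{24s}.$$
Since $Z\le4t^2$, we get $\Pr(Z>0)\ge\eta/(96st)\gtrsim\eps^2/k^2$.

We have $N\theta/t\gtrsim1/R$, $\eps\ge1/R$ and $R\ge C_0$. By \eqref{eq:bin} and symmetry, $T\cap K$ contains a $t$-set with $Z>0$ with probability at least $R^{-Ck}$. These events are independent for the $M\ge dR/(4k)$ sets $K$. After enlarging $C$,
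$$1-\exp(-dR^{-Ck})\le\delta+e^{-d/2}\le\min\{1/2,\,2\delta^{1/20}\}.$$
Hence $R^{Ck}\gtrsim d\,\delta^{-1/20}$.
\end{proof}

\subsection{Combining the two lower bounds}\label{sec:combine}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\bar d=d+\log(1/\delta)$. If $c$ is small, \eqref{eq:nn} gives $m\gtrsim\bar d/\eps^2$. This proves the theorem when $d/\delta$ is bounded, so we assume that $d/\delta$ exceeds a large constant. It also lets us append zero rows, increasing $m$ by at most a constant factor, so that $m\ge C_0^2\bar d/\eps^2$ and still $n\ge C_0m$.

The OSE preserves every subspace of dimension at most $d$ with probability $1-\delta$. It also preserves every subspace of dimension at most $d'$ with probability $1-61^{d'}\delta$. Indeed, the unit sphere of such a subspace has a $\frac1{30}$-net of size at most $61^{d'}$. An error of at most $2\eps+\eps^2\le7\eps/3$ in the squared norm on this net implies an error of at most $\frac{15}{14}\cdot\frac{7\eps}3=\eta$ on the sphere.

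For (b), note that $s\le1/(100\eps)$ means $t=1$ in Lemma~\ref{lem:star}, and that $J\lesssim\log2s$. Apply that lemma with $(d,\delta)$ if $d\ge C_0$, and with $(C_0,61^{C_0}\delta)$ otherwise.

For (a), let $(d',\delta')=(d,\delta)$ if $d\ge\max\{C_0,\frac1{10}\log(1/\delta)\}$. Otherwise let $d'=\lfloor\frac1{10}\log(1/\delta)\rfloor$ and $\delta'=\sqrt\delta$. In both cases the standing assumptions hold for $(d',\delta')$, and
$$\log(1/\delta')\le10d',\qquad d'=\Theta(\bar d),\qquad d'/\delta'\ge\sqrt{d/\delta}.$$
Since $t\lesssim k^2$ and $J\lesssim\log(1/\eps)$, Lemmas~\ref{lem:star} and~\ref{lem:row} give
$$\frac{\eps^2m}{d'}\gtrsim\Big(\frac d{\delta\log^2(1/\eps)}\Big)^{c/k^2}\qquad\text{and}\qquad\frac{\eps m}{d'}\gtrsim\Big(\frac d\delta\Big)^{c/k}.\qedhere$$
\end{proof}

\section{Upper bounds}
Let the columns of $U\in\R^{n\times d}$ be an orthonormal basis of the subspace. Its rows $u_i\in\R^d$ satisfy $\sum_iu_iu_i^T=I$. It suffices to show that $X=U^T\Pi^T\Pi U-I$ has norm at most $\eps$. A \emph{CountSketch block} is a matrix whose columns are independent, uniformly random signed standard basis vectors. A \emph{$p$-sign} is a random variable that equals $1$ and $-1$ with probability $p/2$ each, and is $0$ otherwise.

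We use the standard decoupling inequality (see \cite[Section 6.1]{Vershynin18}). If $z_1,\dots,z_n$ are independent centered random vectors, $(z_i')$ is an independent copy, the $b_{ij}$ are bilinear maps and $F$ is convex, then
\begin{equation}\label{eq:decouple}
\E F\Big(\sum_{i\ne j}b_{ij}(z_i,z_j)\Big)\le\E F\Big(4\sum_{i,j}b_{ij}(z_i,z_j')\Big).
\end{equation}
Indeed, the left sum is four times the average of $\sum_{i\in I,j\notin I}b_{ij}(z_i,z_j)$ over $I\subseteq[n]$. Each of these partial sums is distributed as a conditional expectation of the right sum.

\subsection{Comparison with independent entries}
Our first lemma is a weighted variant of the graph-sum bounds in \cite{MS12,NN13}. Its proof follows Mingo and Speicher in writing the sum as a product of operators. For a multigraph $G$, with loops allowed, and a finite family $z=(z_i)_{i\in I}$ in $\R^N$, define
$$G[z]=\sum_{f:V(G)\to I}\ \prod_{ab\in E(G)}\ip{z_{f(a)},z_{f(b)}},\qquad\beta_j(z)=\Big\|\sum_i\|z_i\|^{2j-2}z_iz_i^T\Big\|.$$

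\begin{lemma}\label{lem:euler}
If $G$ has $c(G)$ components and all its degrees are even and positive, then $|G[z]|\le N^{c(G)}\prod_a\beta_{\deg(a)/2}(z)$.
\end{lemma}
\begin{proof}
We may assume that $G$ is connected and that all $z_i$ are non-zero. Let $P_i$ be the orthogonal projection onto $z_i$, and let $a_1,\dots,a_\ell$ be a closed Euler tour. Then $G[z]$ is the trace of
$$Q=\sum_f\Big(\prod_a\|z_{f(a)}\|^{\deg(a)}\Big)P_{f(a_\ell)}\cdots P_{f(a_1)} .$$
We factor $Q$ along the tour, storing $f(a)$ in an extra tensor factor $\R^I$ between the first and last visits to $a$. A vertex of degree $2j$ is visited $j$ times. If $j=1$, its visit applies $\sum_i\|z_i\|^2P_i$, which has norm $\beta_1$. If $j\ge2$, the first visit applies $x\mapsto\sum_i\|z_i\|^jP_ix\otimes e_i$, which has norm $\sqrt{\beta_j}$. The last visit applies the adjoint of this map, and the visits in between apply the projection $\sum_iP_i\otimes e_ie_i^T$. Each map acts as the identity on the factors of other vertices. Their composition is $Q$, so $\|Q\|\le\prod_a\beta_{\deg(a)/2}$, and $|\tr Q|\le N\|Q\|$.
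\end{proof}

\begin{theorem}[Bandeira and van Handel {\cite[Theorem 3.1]{BvH16}}]\label{thm:bvh}
If $Z$ is an $N\times N$ matrix with independent entries $Z_{ab}\sim\mathcal N(0,\nu_{ab})$, then
$$\E\|Z\|\lesssim\max_a\Big(\sum_b\nu_{ab}\Big)^{1/2}+\max_b\Big(\sum_a\nu_{ab}\Big)^{1/2}+\Big(\max_{a,b}\nu_{ab}\log N\Big)^{1/2}.$$
\end{theorem}
By Gaussian concentration, the same bound holds for $\|Z\|_{L^{2q}}$ with $\log N$ replaced by $q+\log N$.

\begin{lemma}\label{lem:compare}
Let $N\ge2$ and $\sigma,\omega>0$. Let $(u_i)$ and $(y_r)$ be finite families in $\R^N$ with
$$\sum_iu_iu_i^T\preceq I,\qquad\sum_re^{\|y_r\|^2/\sigma^2}y_ry_r^T\preceq\omega I .$$
If the $\xi_{ri}$ are independent $p$-signs and $1\le q\le A\log N$, then
$$\Big\|\sum_{r,i}\xi_{ri}u_iy_r^T\Big\|_{L^{2q}}\lesssim_A\sqrt{Np\omega}+\sigma\sqrt{\log N}.$$
\end{lemma}
\begin{proof}
Increasing $q$ and $A$, we may assume that $q$ is an integer with $q\ge\log N$. Let $\zeta$ be the sum of a Poisson$(p)$ number of independent signs. Couple it to a $p$-sign $\xi$ by letting $\xi$ be the first summand when there is one. When there is none, let $\xi$ be an independent sign with the probability needed to make $\Pr(\xi\ne0)=p$, and $0$ otherwise. Then $\E[\zeta\mid\xi]=p^{-1}(1-e^{-p})\xi$. By Jensen's inequality, at the cost of a factor $2$ we may instead bound $M=\sum\zeta_{ri}u_iy_r^T$, where the $\zeta_{ri}$ are independent copies of $\zeta$.

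The odd cumulants of $\zeta$ vanish and the even ones are $\kappa_{2j}=p$. Expanding the trace and using the moment--cumulant formula gives
\begin{equation}\label{eq:trace}
\E\tr(MM^T)^q=\sum_{\mathcal P}\Big(\prod_{b\in\mathcal P}\kappa_{|b|}\Big)\,G_{\mathcal P}[u]\,G'_{\mathcal P}[y].
\end{equation}
Here $\mathcal P$ runs over the partitions of $\mathbb Z/2q\mathbb Z$ into blocks of even size. Both multigraphs have the blocks as their vertices. The edges of $G_{\mathcal P}$ come from the pairs $\{2h,2h+1\}$, and those of $G'_{\mathcal P}$ from the pairs $\{2h-1,2h\}$. In both, a block $b$ has degree $|b|$. Because the expansion is in cumulants, different blocks need not receive different indices.

The hypotheses give $\beta_j(u)\le1$ and $\beta_j(y)\le(j-1)!\,\sigma^{2j-2}\omega$. With $\lambda=p\omega/\sigma^2$, Lemma~\ref{lem:euler} therefore bounds \eqref{eq:trace} by
$$\sum_{\mathcal P}N^{c(G_{\mathcal P})+c(G'_{\mathcal P})}\prod_{b\in\mathcal P}\lambda\sigma^{|b|}(|b|-1)!! .$$
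This sum equals $\E\tr(ZZ^T)^q$, where $Z$ is the $N\times N$ matrix with entries $\sigma\sqrt{n_{ab}}\,g_{ab}$ for independent $n_{ab}\sim\mathrm{Poisson}(\lambda)$ and $g_{ab}\sim\mathcal N(0,1)$. To check this, note that these entries have even cumulants $\lambda\sigma^{2j}(2j-1)!!$, and apply \eqref{eq:trace} with both families equal to the standard basis. Thus $\|M\|_{L^{2q}}\le N^{1/(2q)}\|Z\|_{L^{2q}}\lesssim\|Z\|_{L^{2q}}$.

Now apply Theorem~\ref{thm:bvh} conditionally on $(n_{ab})$. The row and column sums of $(n_{ab})$ are Poisson$(N\lambda)$, so their maximum has $L^q$ norm $O_A(N\lambda+\log N)$. Since $\E(1+1/\lambda)^{n_{ab}}=e$, a union bound gives
$$\log N\cdot\big\|\max_{a,b}n_{ab}\big\|_{L^q}\lesssim_A\frac{\log^2N}{\log(1+1/\lambda)}\lesssim N\lambda+\log N .$$
The last step is immediate if $\lambda\le N^{-1/2}$, and otherwise it follows from $1/\log(1+1/\lambda)\le1+\lambda$. Hence $\|Z\|_{L^{2q}}\lesssim_A\sigma\sqrt{N\lambda+\log N}$, as required.
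\end{proof}

\subsection{Upper bound for sparsity above $1/\eps$}
We next bound the exponential moments of a single row. The first step of the proof is the decoupling argument familiar from the Hanson--Wright inequality \cite{RV13}.

\begin{lemma}\label{lem:mgf}
Let $y=\sum_i\xi_iu_i$, where the $\xi_i$ are independent $p$-signs with $p<1$. Let $\Lambda=\log(1/p)$. For $0\le\phi\le\Lambda/256$,
$$\big\|\E\,e^{\phi\|y\|^2}yy^T\big\|\le2p\exp(2\phi+pd\,e^{8\phi}).$$
\end{lemma}
\begin{proof}
Since $p\Lambda^j\le j!\le(2j)!/j!$, comparing power series shows that $\E e^{z\xi_i}\le e^{z^2/\Lambda}$ for real $z$. Let $f(\psi)=\E e^{\psi\|y\|^2}$, and write $\|y\|^2=D+O$ with $D=\sum_i\xi_i^2\|u_i\|^2$. Let $y'$ be an independent copy of $y$. For $0\le\psi\le\Lambda/64$, \eqref{eq:decouple} gives
$$\E e^{2\psi O}\le\E e^{8\psi\ip{y,y'}}\le f(64\psi^2/\Lambda)\le f(\psi).$$
By Cauchy--Schwarz, $f(\psi)^2\le f(\psi)\,\E e^{2\psi D}$. As $\|u_i\|\le1$ and $\sum_i\|u_i\|^2=d$, we conclude that $f(\psi)\le\E e^{2\psi D}\le\exp(pd\,e^{2\psi})$.

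Let $x$ be a unit vector, and let $\E'$ denote expectation conditional on $(\xi_i^2)_i$. Cauchy--Schwarz and the fourth moment bound for sums of random signs give
$$\E'\,e^{\phi\|y\|^2}\ip{y,x}^2\le\sqrt3\,\big(\E'e^{2\phi\|y\|^2}\big)^{1/2}\sum_i\xi_i^2\ip{u_i,x}^2 .$$
Taking expectations bounds $\E\,e^{\phi\|y\|^2}\ip{y,x}^2$ by $\sqrt3\,p\max_i\big(\E[e^{2\phi\|y\|^2}\mid\xi_i\ne0]\big)^{1/2}$. Finally, $\|y\|^2\le2+2\|y-\xi_iu_i\|^2$, so by Jensen's inequality this conditional expectation is at most $e^{4\phi}f(4\phi)$.
\end{proof}

Let $\Pi$ be $s^{-1/2}$ times a stack of $s$ independent CountSketch blocks with $m/s$ rows each. This is the block construction of Kane and Nelson \cite{KN14}, also called SparseStack.

\begin{lemma}\label{lem:moment}
Let $d\ge2$, $B\ge3$ and $q=\lceil A\log d\rceil$. Suppose that $s$ divides $m$ and that $k=\eps s$ satisfies
$$\max\Big\{1,\sqrt{\frac{\log d}{\log B}},\frac{\log d}{\log R}\Big\}\le k\le d\sqrt R .$$
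Then $\|X\|_{L^{2q}}\lesssim_A\eps$.
\end{lemma}
\begin{proof}
Put $p=s/m=k/(dR)\le R^{-1/2}$, and note that $sB=kR$.

\emph{Reduction to independent entries.} The columns of $\Pi$ have norm one, so $X=\sum_{i\ne j}\ip{\Pi e_i,\Pi e_j}u_iu_j^T$. By \eqref{eq:decouple}, $\|X\|_{L^{2q}}\le4\|U^T\Pi^T\Pi'U\|_{L^{2q}}$ for an independent copy $\Pi'$. We now use the coupling of \cite[Section 2]{Heidary26}. Given a vector $\xi$ of $1/p$ independent $p$-signs, let $z$ keep one uniformly chosen non-zero coordinate of $\xi$. If $\xi=0$, let $z$ be an independent uniform signed basis vector. Then $z$ is distributed as a column of a CountSketch block, and $\E[\xi\mid z]=\Pr(\xi\ne0)z$ with $\Pr(\xi\ne0)>1/2$. Applying Jensen's inequality to both factors gives
$$\|X\|_{L^{2q}}\le\frac{16}s\|M\|_{L^{2q}},\qquad M=\sum_{r,i}\xi_{ri}u_iy_r^T,\qquad y_r=\sum_i\xi'_{ri}u_i ,$$
where $r\in[m]$ and all $\xi_{ri},\xi'_{ri}$ are independent $p$-signs. We must show that $\|M\|_{L^{2q}}\lesssim_Ak$.

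\emph{All rows together.} Let $Y$ have rows $y_r$, so that $Y^T=\sum\xi'_{ri}u_ie_r^T$. View $\R^d$ as a subspace of $\R^m$ and apply Lemma~\ref{lem:compare} with $N=m$, $\sigma=1$ and $\omega=e$. Since $\log m\le\log d+2\log R\le3k\log R\lesssim s\sqrt B$, we obtain
\begin{equation}\label{eq:Y}
\|Y\|_{L^{2q}}\lesssim_A\sqrt s+\sqrt{\log m}\lesssim(s\sqrt B)^{1/2}.
\end{equation}

\emph{Heavy rows.} Let $K=3072$ and $\tau=K\max\{1,k/\log R\}$. Call $r$ \emph{heavy} if $\|y_r\|^2>\tau$. Let $P_r=y_ry_r^T\one\{r\text{ is heavy}\}$ and $H=\|\sum_rP_r\|$. Take $\phi=(\log R)/512$ in Lemma~\ref{lem:mgf} to get $\|\E\,e^{\phi\|y_r\|^2}y_ry_r^T\|\le2pRe^k$. With $t=\phi/2$ we have $t\tau\ge2\log R+k$, and hence
$$\E e^{tP_r}\preceq I+t\,\E\big[e^{t\|y_r\|^2}P_r\big]\preceq I+te^{-t\tau}\,\E\big[e^{\phi\|y_r\|^2}y_ry_r^T\big]\preceq(1+2tp/R)I .$$
As in \cite{AW02,Cohen16}, repeated use of the Golden--Thompson inequality now gives
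$$\E e^{tH}\le d\prod_r\|\E e^{tP_r}\|\le d\exp(2ts/R)\le d\,e^{tk}.$$
Consequently
\begin{equation}\label{eq:H}
\|H\|_{L^{2q}}\lesssim k+(q+\log d)/t\lesssim_Ak .
\end{equation}

\emph{Conclusion.} Condition on $Y$ and set $\sigma^2=2K(k+H)^2/\log d$. If $r$ is not heavy, then
$$\frac{\|y_r\|^2}{\sigma^2}\le\frac12\max\Big\{\frac{\log d}{k^2},\frac{\log d}{k\log R}\Big\}\le\frac12\log B .$$
If $r$ is heavy, then $\|y_r\|^2\le H$, so $\|y_r\|^2/\sigma^2\le(\log d)/k\le\log R$. Lemma~\ref{lem:compare} therefore applies with $N=d$ and $\omega=\sqrt B\,\|Y\|^2+RH$. (If $Y=0$, then $M=0$.) Since $dp=k/R$, it gives
$$\big(\E[\|M\|^{2q}\mid Y]\big)^{1/(2q)}\lesssim_A(k\sqrt B/R)^{1/2}\|Y\|+\sqrt{kH}+k+H .$$
By \eqref{eq:Y}, \eqref{eq:H} and $sB=kR$, the right side has $L^{2q}$ norm $O_A(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $C\ge1$ be the implied constant in Lemma~\ref{lem:moment}, and put $\eps'=\eps/(eC)$. Let
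$$k_0=1+\sqrt{\frac{\log d}{\log B}}+\frac{\log d}{\log R}\le2d,\qquad s=\lceil2k_0/\eps'\rceil ,$$
so that $2k_0\le\eps's\le5d$. Let $m'$ be the largest multiple of $s$ that is at most $m$. If $C_A$ is large, then $m'\ge m/2$, and the values of $B$ and $R$ for $(\eps',m')$ satisfy $B'\ge\sqrt B\ge3$ and $R'\ge\sqrt R\ge25$. Lemma~\ref{lem:moment} thus applies to $(\eps',m',s)$, and Markov's inequality gives $\Pr(\|X\|>\eps)\le e^{-2q}\le d^{-A}$. Append $m-m'$ zero rows.
\end{proof}

\subsection{Upper bound for sparsity below $1/\eps$}
The variance of a sparse sketch cannot be reduced, by Lemma~\ref{lem:welch}. It can, however, be spread over $J$ scales. For a given pair of coordinates, essentially only one of these scales then contributes to the failure probability.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Let $m=\lceil Cd^2/(\eps^2\delta J)\rceil$ with $C$ large. The hypotheses give $m\ge J2^J$. For $0\le\ell<J$ put $c_\ell=1/(J2^\ell)$, and take $2^\ell$ CountSketch blocks, each with $\lfloor mc_\ell\rfloor\ge mc_\ell/2$ rows and each multiplied by $\sqrt{c_\ell}$. Let $\Pi$ be the stack of all these independent blocks. It has at most $m$ rows, sparsity $2^J-1$, and columns of norm one.

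For a block $\beta$, write $c_\beta$ for its weight, $b_\beta$ for its number of rows, and $h_\beta(i)$ and $\sigma_{\beta i}$ for the position and sign of its entry in column $i$. Then
$$X=\sum_\beta c_\beta\sum_{i<j}\one\{h_\beta(i)=h_\beta(j)\}\,\sigma_{\beta i}\sigma_{\beta j}S_{ij},\qquad S_{ij}=u_iu_j^T+u_ju_i^T .$$
Let $w_{ij}=\|u_i\|\|u_j\|$, so that $\|S_{ij}\|_F\le2w_{ij}$ and $\sum_{i,j}w_{ij}^2=d^2$. Put $V=d^2/(\eps^2m)\le\delta J/C$. Call the term $(\beta,i,j)$ \emph{large} if $c_\beta w_{ij}>\eps$. Summing a geometric series, the probability that some large term has $h_\beta(i)=h_\beta(j)$ is at most
$$\sum_{i<j}\ \sum_{\ell:\,c_\ell w_{ij}>\eps}\frac2{Jmc_\ell^2}\lesssim\sum_{i<j}\frac{w_{ij}^2}{Jm\eps^2}\le\frac VJ .$$
Outside this event $X$ equals $X'=\sum_\beta X_\beta$, where $X_\beta$ is the sum of the terms of block $\beta$ that are not large.

The $X_\beta$ are independent, centered and symmetric. Since $S_{ij}^2\preceq2\|u_j\|^2u_iu_i^T+2\|u_i\|^2u_ju_j^T$, we have $\E X_\beta^2\preceq(4c_\beta d/m)I$. Using $\sum_\beta c_\beta=1$ and the inequality $\tr(PQPQ)\le\tr(P^2Q^2)$ for symmetric matrices, we get
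$$\E\tr X'^4\le\sum_\beta\E\tr X_\beta^4+3d(4d/m)^2 .$$
In the expansion of $\E\tr X_\beta^4$, the signs leave only three patterns of index pairs: one pair taken four times, two different pairs taken twice each, and a four-cycle. The required collisions have probability $1/b_\beta$, $1/b_\beta^2$ and $1/b_\beta^3$ respectively. For each of the last two patterns, the products of the four $w_{ij}$ sum to $O(d^4)$. Therefore
$$\sum_\beta\E\tr X_\beta^4\lesssim\frac1{Jm}\sum_{i<j}\ \sum_{\ell:\,c_\ell w_{ij}\le\eps}c_\ell^2w_{ij}^4+\sum_\ell\frac{2^\ell c_\ell^2d^4}{m^2}\lesssim\frac{\eps^2d^2}{Jm}+\frac{d^4}{J^2m^2}.$$
By Markov's inequality, $\Pr(\|X\|>\eps)\lesssim V/J+(V/J)^2+V^2/d$. As $V\le\delta J/C$ and $J^2\le d/\delta$, this is $O(\delta/C)$.
\end{proof}

\section{Combining the lower and upper bounds}
\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Suppose first that $x\ge C\log(1/\eps)$. If $C$ is large, Theorem~\ref{thm:lower}(b) rules out $s^*\le1/(100\eps)$. Hence $k=\lceil\eps s^*\rceil=\Theta(\eps s^*)$. Since $\log^2(1/\eps)\le d^{2/3}$, Theorem~\ref{thm:lower}(a) gives $B\gtrsim d^{c/(3k^2)}$ and $R\gtrsim d^{c/k}$. Taking logarithms yields the lower bound. The upper bound is Theorem~\ref{thm:upper}(a), whose term $1$ can be absorbed because $B\le d/\delta\le d^{A+1}$.

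Now suppose that $x<C\log(1/\eps)$. If $s^*\le1/(100\eps)$, then $\log(2s^*)\gtrsim x$ by Theorem~\ref{thm:lower}(b). Otherwise $\log(2s^*)\gtrsim\log(1/\eps)\gtrsim x$. For the upper bound let $J=\lceil C'x\rceil$, where $C'$ is the implied constant in Theorem~\ref{thm:upper}(b). If $J\le\log(1/\eps)$, that theorem applies and gives $\log(2s^*)\lesssim J\lesssim1+x$. Otherwise $\log(1/\eps)\lesssim1+x$. Moreover $B=d/(\delta x)\gtrsim d^{2/3}$, so Theorem~\ref{thm:upper}(a) gives $s^*\lesssim_A1/\eps$. Thus $\log(2s^*)\lesssim_A1+x$ in this case too.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW02} R. Ahlswede and A. Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory} 48, 2002.
\bibitem{BvH16} A. S. Bandeira and R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. \emph{Ann. Probab.} 44, 2016.
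\bibitem{BBGMSW26} L. Beretta, S. Bombari, M. Glasgow, R. A. Meyer, K. Shin and D. P. Woodruff. Optimal injectivity of the SparseStack. arXiv:2611.12867, 2026.
\bibitem{CDD25} S. Chenakkod, M. Derezi\'nski and X. Dong. Optimal oblivious subspace embeddings with near-optimal sparsity. In \emph{ICALP}, 2025.
\bibitem{CDD26} S. Chenakkod, M. Derezi\'nski and X. Dong. Optimal subspace embeddings: resolving Nelson--Nguyen conjecture up to sub-polylogarithmic factors. In \emph{SODA}, 2026.
\bibitem{CDDR24} S. Chenakkod, M. Derezi\'nski, X. Dong and M. Rudelson. Optimal embedding dimension for sparse subspace embeddings. In \emph{STOC}, 2024.
\bibitem{CW13} K. L. Clarkson and D. P. Woodruff. Low rank approximation and regression in input sparsity time. In \emph{STOC}, 2013.
\bibitem{Cohen16} M. B. Cohen. Nearly tight oblivious subspace embeddings by trace inequalities. In \emph{SODA}, 2016.
\bibitem{Heidary26} D. Heidary. SparseStack is an optimal oblivious subspace embedding. arXiv:2609.02978, 2026.
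\bibitem{KN14} D. M. Kane and J. Nelson. Sparser Johnson--Lindenstrauss transforms. \emph{J. ACM} 61, 2014.
\bibitem{KS03} M. Krivelevich and B. Sudakov. The largest eigenvalue of sparse random graphs. \emph{Combin. Probab. Comput.} 12, 2003.
\bibitem{LL22} Y. Li and M. Liu. Lower bounds for sparse oblivious subspace embeddings. In \emph{PODS}, 2022.
\bibitem{LL26} Y. Li and M. Liu. Sparsity-dimension trade-offs for oblivious subspace embeddings. In \emph{PODS}, 2026. Statements are quoted from arXiv:2212.02913.
\bibitem{MM13} X. Meng and M. W. Mahoney. Low-distortion subspace embeddings in input-sparsity time and applications to robust linear regression. In \emph{STOC}, 2013.
\bibitem{MS12} J. A. Mingo and R. Speicher. Sharp bounds for sums associated to graphs of matrices. \emph{J. Funct. Anal.} 262, 2012.
\bibitem{NN13} J. Nelson and H. L. Nguyen. OSNAP: faster numerical linear algebra algorithms via sparser subspace embeddings. In \emph{FOCS}, 2013.
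\bibitem{NN14} J. Nelson and H. L. Nguyen. Lower bounds for oblivious subspace embeddings. In \emph{ICALP}, 2014. arXiv:1308.3280.
\bibitem{RV13} M. Rudelson and R. Vershynin. Hanson--Wright inequality and sub-gaussian concentration. \emph{Electron. Commun. Probab.} 18, 2013.
\bibitem{Sarlos06} T. Sarl\'os. Improved approximation algorithms for large matrices via random projections. In \emph{FOCS}, 2006.
\bibitem{Vershynin18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem{Welch74} L. R. Welch. Lower bounds on the maximum cross correlation of signals. \emph{IEEE Trans. Inform. Theory} 20, 1974.
\end{thebibliography}
\end{document}
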